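# Inflow data are initial data: a short proof for the linearized 3D Euler equations with inflow and outflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gie, Kelliher and Mazzucato proved that the linearized vorticity equation with inflow and outflow has a unique $C^{N,\alpha}$ solution under natural compatibility conditions. They also proved that a constraint on the inflow data keeps this solution in the range of the curl. We give a short proof. Pulling the inflow data back to time zero makes the solution the restriction of a single whole-space solution, so there is no interface across which to match derivatives. The statement about the curl follows from one application of the divergence theorem to Ertel's identity, and needs no derivative of the inflow data.

## 1. The theorem

Fix $\alpha\in(0,1)$, $T>0$ and an integer $N\ge0$. Let $\Omega\subset\mathbb R^3$ be a bounded domain, possibly multiply connected, with $C^{N+2,\alpha}$ boundary $\Gamma$ and outer normal $n$. The components $\Gamma_j$ of $\Gamma$ are divided into three groups, with unions $\Gamma_+$, $\Gamma_-$, $\Gamma_0$. Put $Q=(0,T)\times\Omega$, $\Sigma=[0,T]\times\Gamma_+$ and $w^n=w\cdot n$.

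We write $|f|_k$ for the $C^{k,\alpha}$ norm of $f$ in all its variables, and extend Hölder functions by continuity to the closure of their domain. The symbol $\nabla$ denotes the spatial gradient or Jacobian matrix, and $D$ the derivative in all variables. Set
$$\mathring C^{0,\alpha}=C^{0,\alpha},\qquad \mathring C^{k,\alpha}=\{f: f,\nabla f\in C^{k-1,\alpha}\}\quad(k\ge1).$$
Throughout, we assume
$$u\in\mathring C^{N+1,\alpha}(Q),\quad g\in\mathring C^{N,\alpha}(Q),\quad Y_0\in C^{N,\alpha}(\Omega),\quad H\in C^{N,\alpha}(\Sigma),$$
and, for $0\le t\le T$,
$$\operatorname{div}u=0,\qquad u^n\le-\mu<0\ \text{ on }\Gamma_+,\qquad u^n>0\ \text{ on }\Gamma_-,\qquad u^n=0\ \text{ on }\Gamma_0 .$$
The problem is
$$\partial_tY+u\cdot\nabla Y-Y\cdot\nabla u=g\ \text{ in }Q,\qquad Y=H\ \text{ on }\Sigma,\qquad Y(0)=Y_0. \tag{1}$$

**Solutions.** A *weak solution* is a field $Y\in C(\overline Q)$ that takes the data pointwise and satisfies the equation in distributions, with $u\cdot\nabla Y$ read as $\operatorname{div}(Y\otimes u)$. It is *Lagrangian* if, for $(t,x)\in Q$,
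$$Y(t,x)=\nabla\eta(\sigma,t;\xi(\sigma))\,Y(\sigma,\xi(\sigma))+\int_\sigma^t\nabla\eta(s,t;\xi(s))\,g(s,\xi(s))\,ds. \tag{2}$$
Here $\eta(s,t;\cdot)$ is the flow of $u$ from time $s$ to time $t$, and $\xi(s)=\eta(t,s;x)$. The time $\sigma$ is the one at which this backward trajectory reaches $\{0\}\times\overline\Omega$ or $\Sigma$, where $Y$ is prescribed.

**Compatibility.** With $u_i=\partial_t^iu(0)$, define the formal time derivatives at $t=0$ by
$$Y_{j+1}=\partial_t^jg(0)-\sum_{i=0}^j\binom ji\big(u_i\cdot\nabla Y_{j-i}-Y_{j-i}\cdot\nabla u_i\big),\qquad 0\le j<N.$$
The compatibility condition is
$$\partial_t^jH(0)=Y_j\ \text{ on }\Gamma_+,\qquad 0\le j\le N. \tag{3}$$

**The constraint.** Call a field *a curl* if it lies in $\operatorname{curl}H^1(\Omega)^3$. The field $B=H^nu-u^nH$ is tangent to $\Gamma_+$. The inflow constraint is
$$\partial_tH^n+\operatorname{div}_\Gamma B=g^n .$$
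We use it in weak form: for all $\psi\in C^1(\Sigma)$ and $\tau\in[0,T]$,
$$\Big[\int_{\Gamma_+}H^n\psi\Big]_{t=0}^{t=\tau}=\int_0^\tau\!\!\int_{\Gamma_+}\big(H^n\partial_t\psi+B\cdot\nabla_\Gamma\psi+g^n\psi\big). \tag{4}$$
For $H\in C^1(\Sigma)$, the two forms are equivalent by integration by parts.

**Theorem 1.**

(a) *Problem (1) has at most one weak solution, and every weak solution is Lagrangian.*

(b) *There is a weak solution $Y\in C^{N,\alpha}(Q)$ if and only if (3) holds. It is classical if $N\ge1$. For $0\le k\le N$,*
$$|Y|_k\le C\big(|Y_0|_k+|H|_k+\|g\|_{\mathring C^{k,\alpha}}\big), \tag{5}$$
*where $C$ depends only on $\Omega,T,k,\alpha,\mu$ and an upper bound for $\|u\|_{\mathring C^{k+1,\alpha}}$.*

(c) *Suppose that (3) holds and that $Y_0$ and all $g(t)$ are curls. Then $Y(t)$ is a curl for every $t\in[0,T]$ if and only if (4) holds.*

### Previous results

Antontsev, Kazhikhov and Monakhov [AKM, Chapter 4] treated $N=0$ in simply connected domains. The result for all $N$ and multiply connected domains is the main theorem of Gie, Kelliher and Mazzucato [GKM, Theorem 1.3], who apply it to the nonlinear problem in [GKM2]. I know of no other proof of it. The recent papers [GW] and [KOX] treat different settings: Sobolev solutions in pipes, and Sobolev and Gevrey solutions in a two-dimensional channel.

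The proof in [GKM] splits $Q$ along the hypersurface swept out by $\{0\}\times\Gamma_+$ and defines $Y$ separately on the two sides. It computes the jump of $DY$, reduces higher derivatives to this case by induction, and restarts in time. For the curl, it derives a boundary identity for $\operatorname{div}Y$. For $N=0$, it twice approximates $u$ by smoother admissible velocities, which are built with elliptic theory.

### What is new

The proof below needs none of those steps. One construction works for every $N$ and for the whole time interval. Beyond calculus and ordinary differential equations, it uses only extension by reflection, the Jordan–Brouwer theorem, and the classical description of curls by divergence and fluxes.

It also gives somewhat more.

- Part (c) holds for $H\in C^{0,\alpha}$. The argument of [GKM] requires $H\in C^{1,\alpha}$ even when $N=0$, and their Remark 7.3 explains the obstacle to removing this assumption by their method.
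- Uniqueness holds among all continuous weak solutions, with no hypothesis about curls.
- For $N=0$, the boundary need not be $C^{3,\alpha}$.

Section 5 deduces the velocity formulation [GKM, Theorem 1.4]. Two details of the statements in [GKM] are false as printed, and we prove corrected versions. They are the norm of $g$ in the estimate, and the endpoint Hölder exponent in time of the top time derivative in the velocity formulation. Section 6 gives counterexamples to both.

The ingredients are classical. We use Cauchy's vorticity formula and Ertel's identity [E], the latter in a duality argument of Holmgren's type. Reducing to boundary data that vanish to high order at $t=0$ is standard for hyperbolic problems (compare [RM]). Trading inflow data for initial data outside the domain is the familiar device for $\partial_t+\partial_x$ on a half-line.

## 2. The flow

In Sections 2 and 3, constants $C$ have the dependence stated in (5), with $k=N$.

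Extend $u$, $g$ and $Y_0$ to compactly supported fields on $\mathbb R\times\mathbb R^3$ and $\mathbb R^3$. Do this by higher-order reflection and cutoff, first in $x$ (see [GT, Lemma 6.37]) and then in $t$. These operations do not mix $t$ with $x$, so they are bounded in the spaces assumed for the data. The extended $u$ need not be divergence free. Since $u$ is Hölder continuous in time, there is $\delta\in[1/C,1]$ such that
$$u^n\le-\mu/2\quad\text{on }I\times\Gamma_+,\qquad I=(-\delta,T+\delta).$$

On $I\times\mathbb R^3$, put
$$X(t,a)=\eta(0,t;a),\qquad A(t,\cdot)=X(t,\cdot)^{-1},\qquad \Psi(t,a)=(t,X(t,a)).$$
Write $\hat f=f\circ\Psi$, $F=\nabla X$, $J=\det F$ and $M=(\nabla u)\circ\Psi$. Then $\Psi$ is a $C^1$ diffeomorphism and
$$\partial_tX=\hat u,\qquad \partial_tF=MF,\qquad \partial_tJ=(\operatorname{tr}M)J,\qquad \partial_tA=-(\nabla A)u. \tag{6}$$
In particular, $|D\Psi|\le C$ and $J\ge1/C$.

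We need the usual regularity of the flow:
$$|D\Psi|_N+|D(\Psi^{-1})|_N\le C. \tag{7}$$
To check it, suppose that composition with $\Psi$ is bounded on $C^{j,\alpha}$, where $j\le N$. This holds for $j=0$. Then $\hat u,M\in C^{j,\alpha}$. The Picard series
$$F(t,a)=\mathrm{Id}+\sum_{\ell\ge1}t^\ell\int_{1>\theta_1>\dots>\theta_\ell>0}M(\theta_1t,a)\cdots M(\theta_\ell t,a)\,d\theta$$
has terms of $C^{j,\alpha}$ norm at most $C^\ell/\ell!$. So $|D\Psi|_j\le C$, and composition with $\Psi$ is bounded on $C^{j+1,\alpha}$. Induction and the formula for the derivative of an inverse give (7).

By the Jordan–Brouwer theorem, $\mathbb R^3\setminus\Omega$ is a disjoint union of closed regions $K_j$ with $\partial K_j=\Gamma_j$. Let $K_+$ be the union of those with $\Gamma_j\subset\Gamma_+$.

**Lemma 2.** (i) *During $I$, a trajectory meets $\Gamma_+$ at most once. If it does, it lies in $K_+$ until that time.*

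(ii) *If $\Gamma_j\not\subset\Gamma_+$, a trajectory that lies in $K_j$ at a time $s\in[0,T]$ stays in $K_j$ during $[s,T]$.*

*Proof.* Whenever a trajectory meets $\Gamma_+$, it crosses transversally from the interior of $K_+$ to the complement of $K_+$. At the next meeting it would have to arrive from the complement, which is impossible. Likewise, a component $\Gamma_j\subset\Gamma_-$ can be crossed only into $K_j$. On $\Gamma_0$ the field $u$ is tangent, so by ODE uniqueness a trajectory that touches $\Gamma_0$ stays on it. ∎

Let $Q'=\Psi^{-1}(Q)$.

**Lemma 3.** *Let $q,b\in C(Q)$. Then $\partial_tq+\operatorname{div}(qu)=b$ in $\mathcal D'(Q)$ if and only if $\partial_t\hat q=\hat b$ pointwise in $Q'$.*

*Proof.* We may use test functions in $C_c^1$, and $\chi\mapsto\hat\chi$ is a bijection from $C^1_c(Q)$ to $C_c^1(Q')$. Changing variables,
$$\int_Q\big[q(\partial_t\chi+u\cdot\nabla\chi)+b\chi\big]=\int_{Q'}J\big[\hat q\,\partial_t\hat\chi+\hat b\hat\chi\big].$$
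So the first equation is equivalent to $\partial_t(J\hat q)=J\hat b$ in $\mathcal D'(Q')$. Since $J\hat q$ and $J\hat b$ are continuous, this is equivalent to the pointwise identity. Finally, $\partial_tJ=0$ in $Q'$ by (6), because $\operatorname{div}u=0$ in $Q$. ∎

Apply Lemma 3 to each component of $Y$ and use $\partial_tF=MF$. A continuous $Y$ satisfies the equation in (1) weakly if and only if
$$\partial_t(F^{-1}\hat Y)=F^{-1}\hat g\quad\text{in }Q'. \tag{8}$$

## 3. Uniqueness, existence and regularity

**Proof of Theorem 1(a).** Follow the trajectory through $(t,x)=\Psi(t,a)\in Q$ backward. By Lemma 2(ii), it stays in $Q$ until it reaches $\{0\}\times\overline\Omega$ or $\Sigma$, at a time $\sigma$. Integrate (8) from $\sigma$ to $t$, and use
$$F(t,a)F(s,a)^{-1}=\nabla\eta(s,t;X(s,a)).$$
The result is (2), which determines $Y$ from the data. ∎

For $y\in C^{N,\alpha}(\mathbb R^3)$, define $S[y,g]$ on $I\times\mathbb R^3$ by Cauchy's formula:
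$$S[y,g](t,X(t,a))=F(t,a)\Big(y(a)+\int_0^tG(s,a)\,ds\Big),\qquad G=F^{-1}\hat g .$$
It satisfies (8) and equals $y$ at $t=0$. Moreover,
$$|S[y,g]|_N\le C\big(|y|_N+\|g\|_{\mathring C^{N,\alpha}}\big). \tag{9}$$
Indeed, by (7) it suffices to bound $\int_0^tG$ in $C^{N,\alpha}$. For $N=0$ this is immediate. For $N\ge1$, the chain rule gives $G,\nabla G\in C^{N-1,\alpha}$. The first derivatives of $\int_0^tG$ are $G$ and $\int_0^t\nabla G$, so they lie in $C^{N-1,\alpha}$ with the required bound.

The main step is that inflow values can be produced by initial data placed outside $\Omega$.

**Lemma 4.** *Let $h\in C^{N,\alpha}(\Sigma)$ satisfy $\partial_t^jh(0)=0$ for $0\le j\le N$. Then there is $y\in C^{N,\alpha}(\mathbb R^3)$ such that*
$$y=0\ \text{ in }\Omega,\qquad S[y,0]=h\ \text{ on }\Sigma,\qquad |y|_N\le C|h|_N .$$

*Proof.* Differentiating the hypothesis tangentially shows that all derivatives of $h$ of order at most $N$ vanish at $t=0$. Extend $h$ by zero for $t<0$, and by reflection and cutoff for $t>T$. Then $h\in C^{N,\alpha}(I\times\Gamma_+)$, with comparable norm and with compact support in $[0,T+\delta)\times\Gamma_+$.

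Define
$$\Phi:I\times\Gamma_+\to\mathbb R^3,\qquad \Phi(s,z)=A(s,z).$$
This is the initial position of the particle that crosses $\Gamma_+$ at the point $z$ at time $s$. By Lemma 2(i), $\Phi$ is injective, and $\Phi(s,z)\in K_+$ for $s\ge0$. By (6), for $\theta\in\mathbb R$ and $e$ tangent to $\Gamma_+$,
$$D\Phi\,(\theta,e)=(\nabla A)(e-\theta u).$$
Hence $|\det D\Phi|=|u^n|\det\nabla A\ge1/C$. So $\Phi$ is a $C^{N+1}$ diffeomorphism onto an open set $W\subset\mathbb R^3$. Set
$$y=\big((\nabla A)h\big)\circ\Phi^{-1}\ \text{ in }W,\qquad y=0\ \text{ outside }W .$$
The support of $y$ is a compact subset of $W$ and is contained in $K_+$. Thus $y\in C^{N,\alpha}(\mathbb R^3)$ and $y=0$ in $\Omega$. On $\Sigma$,
$$S[y,0](s,z)=F(s,A(s,z))\,\nabla A(s,z)\,h(s,z)=h(s,z).$$

For the bound, (7) and the lower bound on $|\det D\Phi|$ control the derivatives of $\Phi^{-1}$ of orders $1,\dots,N+1$. The chain rule then bounds $D^jy$, $j\le N$, by $C|h|_N$. It gives the same bound for the Hölder quotient of $D^Ny$ on every segment contained in $W$. If a segment leaves $W$, join each endpoint lying in $\operatorname{supp}y$ to a point outside $\operatorname{supp}y$ by a subsegment contained in $W$. The same bound follows, with a factor $2$. ∎

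**Proof of Theorem 1(b).** Let $Z\in C^{N,\alpha}(Q)$ satisfy the differential equation in (1), with $Z(0)=Y_0$. If $N\ge1$, the equation holds classically, and we may differentiate it up to $N-1$ times in $t$. At $t=0$ this gives the recursion that defines the $Y_j$. So, for every $N\ge0$,
$$\partial_t^jZ(0)=Y_j\ \text{ on }\overline\Omega,\qquad0\le j\le N. \tag{10}$$
In particular, (3) is necessary.

Conversely, assume (3) and take $Z=S[Y_0,g]$. By (10), condition (3) says exactly that $h=H-Z|_\Sigma$ satisfies the hypothesis of Lemma 4. With $y$ from that lemma (and $y=0$ if $\Gamma_+$ is empty), put
$$Y=S[Y_0+y,\,g]=Z+S[y,0].$$
This field satisfies (8), equals $Y_0$ on $\{0\}\times\Omega$, and equals $Z+h=H$ on $\Sigma$. Estimate (9) and Lemma 4 give (5) for $k=N$. For $k<N$, apply the same result with $k$ in place of $N$ and use uniqueness. ∎

## 4. The range of the curl

We use the divergence theorem on a bounded Lipschitz domain for fields $V$ such that $V$ and its distributional divergence are continuous up to the boundary. This follows from the smooth case. After a partition of unity, translating and mollifying each piece approximates both $V$ and $\operatorname{div}V$ uniformly.

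A field $w\in L^2(\Omega)^3$ is a curl if and only if $\operatorname{div}w=0$ and its flux through each $\Gamma_j$ vanishes [GR, Theorem I.3.4]. For $w\in C(\overline\Omega)$, this and the divergence theorem give two facts.

- **(F1)** If $w$ is a curl, and $\varphi\in C^1(\mathbb R^3)$ is constant on each $K_j\not\subset K_+$, then $\int_\Omega w\cdot\nabla\varphi=\int_{\Gamma_+}w^n\varphi$.
- **(F2)** If $\int_\Omega w\cdot\nabla\zeta=0$ for every $\zeta\in C^1(\mathbb R^3)$ that is constant on each $K_j$, then $w$ is a curl.

For (F2), first take $\zeta\in C_c^\infty(\Omega)$. Then take $\zeta=1$ on one $K_j$ and $\zeta=0$ on the others.

**Proof of Theorem 1(c).** Assume (4). Fix $\tau\in(0,T]$ and $\zeta$ as in (F2). Transport $\zeta$ backward in time:
$$\varphi(t,x)=\zeta(\eta(t,\tau;x)).$$
Then $\varphi\in C^1$, $\varphi(\tau)=\zeta$, and $\partial_t\varphi+u\cdot\nabla\varphi=0$. By Lemma 2(ii), for $0\le t\le\tau$ the function $\varphi(t)$ is constant on each $K_j\not\subset K_+$. In particular, $\nabla\varphi=0$ on $\Gamma\setminus\Gamma_+$.

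Let $q=Y\cdot\nabla\varphi$. By the chain rule, $\hat q=(F^{-1}\hat Y)\cdot\nabla\hat\varphi$, and $\hat\varphi$ does not depend on $t$. So (8) and Lemma 3 give Ertel's identity
$$\partial_tq+\operatorname{div}(qu)=g\cdot\nabla\varphi\quad\text{in }\mathcal D'(Q).$$
The divergence theorem for the field $(q,qu)$ on $(0,\tau)\times\Omega$ yields
$$\int_\Omega Y(\tau)\cdot\nabla\zeta=\int_\Omega Y_0\cdot\nabla\varphi(0)+\int_0^\tau\!\!\int_\Omega g\cdot\nabla\varphi-\int_0^\tau\!\!\int_{\Gamma_+}u^nH\cdot\nabla\varphi .$$
Apply (F1) to the first two terms on the right, recalling that $Y_0=H(0)$ on $\Gamma_+$. In the third term, the transport equation for $\varphi$ gives
$$-u^nH\cdot\nabla\varphi=H^n\partial_t\varphi+B\cdot\nabla_\Gamma\varphi.$$
Therefore, by (4) with $\psi=\varphi$,
$$\begin{aligned}\int_\Omega Y(\tau)\cdot\nabla\zeta&=\int_{\Gamma_+}H^n(0)\varphi(0)+\int_0^\tau\!\!\int_{\Gamma_+}\big(g^n\varphi+H^n\partial_t\varphi+B\cdot\nabla_\Gamma\varphi\big)\\&=\int_{\Gamma_+}H^n(\tau)\zeta .\end{aligned}$$
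Now use (4) with $\psi=\zeta$, which is locally constant on $\Sigma$:
$$\int_{\Gamma_+}H^n(\tau)\zeta=\int_{\Gamma_+}Y_0^n\zeta+\int_0^\tau\!\!\int_{\Gamma_+}g^n\zeta=0,$$
because $Y_0$ and $g(t)$ have zero fluxes. By (F2), $Y(\tau)$ is a curl.

Conversely, suppose that every $Y(t)$ is a curl. Let $\psi\in C^\infty(\mathbb R^4)$ vanish on each $\mathbb R\times K_j$ with $K_j\not\subset K_+$, and put $q=Y\cdot\nabla\psi$. The product rule gives
$$\partial_tq+\operatorname{div}(qu)=g\cdot\nabla\psi+Y\cdot\nabla(\partial_t\psi+u\cdot\nabla\psi).$$
Integrate over $(0,\tau)\times\Omega$ and apply (F1) to every integral over $\Omega$. The result is (4). The restrictions of such $\psi$ are dense in $C^1(\Sigma)$. ∎

This completes the proof of Theorem 1.

## 5. The velocity formulation

Let $\mathcal H$ be the space of $L^2$ fields with zero curl, divergence and normal component, and let $P$ be the $L^2$ projection onto it. Gradients are orthogonal to $\mathcal H$. This section uses three classical stationary results.

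- **(E1)** Let $0\le k\le N+1$ and $0<\beta\le\alpha$. For $w\in C^{k,\beta}(\Omega)^3$ and $b\in C^{k,\beta}(\Gamma)$ with $\int_\Gamma b=0$, there is a unique mean-zero $\Pi(w,b)\in C^{k+1,\beta}(\Omega)$ such that $w-\nabla\Pi$ is divergence free with normal component $b$. The linear map $\Pi$ is bounded. This is Schauder theory for the Neumann problem [ADN, L].
- **(E2)** Every curl $w\in C^{N,\alpha}(\Omega)$ equals $\operatorname{curl}z$ for some $z$ with $|z|_{N+1}\le C|w|_N$ [KMPT].
- **(E3)** The space $\mathcal H$ is finite dimensional [ABDG]. It lies in $C^{N+1,\alpha}(\Omega)$, since its elements are locally gradients of harmonic functions with zero Neumann data.

Consequently, given a curl $w\in C^{N,\alpha}$, a mean-zero $b\in C^{N+1,\alpha}(\Gamma)$ and $c\in\mathcal H$, there is exactly one divergence-free $v\in L^2$ with $\operatorname{curl}v=w$, $v^n=b$ and $Pv=c$. It is $z-\nabla\Pi(z,b)$ plus an element of $\mathcal H$, so
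$$|v|_{N+1}\le C\big(|w|_N+|b|_{N+1}+\|c\|_{L^2}\big). \tag{11}$$

**Corollary 5.** *Assume (3) and (4). Suppose that $Y_0$ is a curl, that $u^n\in C^{N+1,\alpha}([0,T]\times\Gamma)$, and that $g=\operatorname{curl}f$ with $f\in\mathring C^{N+1,\alpha}(Q)$. Then there is a unique pair $(v,\pi)$, with $v\in C^1(\overline Q)$ and $\pi(t)$ of mean zero, such that*
$$\partial_tv+u\cdot\nabla v-(\nabla v)^Tu+\nabla\pi=f,$$
$$\operatorname{curl}v=Y,\qquad\operatorname{div}v=0,\qquad v^n=u^n,\qquad Pv(0)=Pu(0).$$
*Its harmonic part is $Pv(t)=Pu(0)+\int_0^tP(f-Y\times u)\,ds$.*

*All derivatives of $v$ of order at most $N+1$, and of $\nabla\pi$ of order at most $N$, lie in $C^{0,\alpha}(Q)$, except possibly $\partial_t^{N+1}v$ and $\partial_t^N\nabla\pi$. These two are uniformly $\alpha$-Hölder in $x$, and uniformly $\beta$-Hölder in $t$ for every $\beta<\alpha$.*

*If $Y=\operatorname{curl}u$, then $u$ and $p=\pi-|u|^2/2$ solve the Euler equations with force $f$ plus the harmonic term $\partial_t(u-v)$. This term vanishes if $v=u$.*

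*Proof.* We have $u\cdot\nabla v-(\nabla v)^Tu=(\operatorname{curl}v)\times u$. So the equation reads $\partial_tv+\nabla\pi=r$, where $r=f-Y\times u\in C^{N,\alpha}(Q)$.

Let $v_0$ be the field in (11) with data $Y_0$, $u^n(0)$, $Pu(0)$. Define
$$\pi=\Pi(r,\partial_tu^n),\qquad v(t)=v_0+\int_0^t(r-\nabla\pi)\,ds .$$
Then $\operatorname{div}v=0$ and $v^n=u^n$, and $Pv$ is as stated. Since $\operatorname{div}Y=0$ by Theorem 1(c), equation (1) says $\partial_tY=\operatorname{curl}r$. Hence $\operatorname{curl}v=Y$.

The difference of two solutions lies in $\mathcal H$, vanishes at $t=0$, and has a gradient as its time derivative. It is therefore zero, and the pressures then agree.

For regularity, let $j\le N$ and $0<\beta<\alpha$. The fields $r$ and $\partial_tu^n$ are $C^j$ in time with values in $C^{N-j,\beta}$, so $\partial_t^j\pi=\Pi(\partial_t^jr,\partial_t^{j+1}u^n)$. Using (11) for $v$ itself and (E1) for its time derivatives, we get
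$$\sup_t|\partial_t^jv(t)|_{N+1-j}<\infty,\qquad0\le j\le N+1 .$$
For $j\le N$ and $d=\partial_t^jv(t)-\partial_t^jv(s)$, the interpolation inequality gives
$$\|d\|_{C^{N+1-j}}\le C\,|d|_{N-j}^{\alpha}\,|d|_{N+1-j}^{1-\alpha}\le C|t-s|^\alpha .$$
Also, $\partial_t^Nr$ and $\partial_t^{N+1}u^n$ are $\beta$-Hölder in time with values in $C^{0,\alpha-\beta}$. By (E1), so is $\partial_t^N\nabla\pi$. Together with $\partial_tv+\nabla\pi=r$, these bounds give all the stated regularity.

Finally, if $Y=\operatorname{curl}u$, then $u(t)-v(t)\in\mathcal H$ and $Y\times u=u\cdot\nabla u-\nabla|u|^2/2$. Thus
$$\partial_tu+u\cdot\nabla u+\nabla p=f+\partial_t(u-v)$$
in distributions. ∎

## 6. Two corrections to the printed statements

Numbering refers to the arXiv version of [GKM]. Nothing above depends on this section.

**The estimate.** Formula (1.12) of [GKM] reads
$$|Y|_k\le C(T)\big(\|u\|_{\mathring C^{k+1,\alpha}}+|H|_k+T|g|_{\max\{k-1,0\}}\big),$$
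where $C(T)$ also depends on $|Y_0|_k$. We read $C(T)$ as depending on $u$ too, as it does in their proof. For $u\not\equiv0$, estimate (5) gives this inequality when $k=0$. For $k\ge1$, it gives the inequality with $g$ measured in $\mathring C^{k,\alpha}$, which is the type of norm used in their hypotheses.

The weaker norm $|g|_{k-1}$ cannot be used, whatever $u$ is. Take $0\ne V\in C_c^\infty(Q)^3$, and let $A^1$ be the first component of $A$. By (6), the field $Y=\sin(\lambda A^1)V$ solves (1) with $Y_0=0$, $H=0$ and
$$g=\sin(\lambda A^1)\,(\partial_tV+u\cdot\nabla V-V\cdot\nabla u).$$
As $\lambda\to\infty$, we have $|g|_{k-1}=O(\lambda^{k-1+\alpha})$. But $|Y|_k\ge c\lambda^k$, because $\nabla A^1\ne0$.

**The endpoint in time.** Theorem 1.4 of [GKM] asserts $v\in C^{N+1,\alpha}(Q)$ and $\nabla\pi\in C^{N,\alpha}(Q)$. This amounts to taking $\beta=\alpha$ in Corollary 5, and it can fail.

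Let $\Omega=\{1/2<|x|<1\}$ and $T=7$. Consider the harmonic polynomials
$$R_m=\operatorname{Im}\sum_{\ell=1}^m\frac{(x_1+ix_2)^\ell}{\ell^2}.$$
The partial sums of $\sum\ell^{-1}\sin\ell\theta$ are uniformly bounded. By the maximum principle, $x\cdot\nabla R_m$ is therefore bounded on the unit ball uniformly in $m$, and so is $\partial_nR_m$ on $\Gamma$. On the other hand, $\partial_2R_m(e_1)=\sum_{\ell\le m}1/\ell\to\infty$.

Choose $p_j=R_{m_j}$ with $\partial_2p_j(e_1)\ge4^j$. Choose strictly increasing positive integers $\lambda_j$ with $\lambda_j^\alpha\ge\|p_j\|_{C^{N+3}(\overline\Omega)}$. Set
$$c_j(t)=\lambda_j^{-N-1-\alpha}\cos\lambda_jt,\qquad u=\nabla\Big(|x|^{-1}+\varepsilon\sum_{j\ge1}2^{-j}c_jp_j\Big).$$
The products $\|c_j\|_{C^{N+1}}\|p_j\|_{C^{N+3}}$ are bounded, so $u\in\mathring C^{N+1,\alpha}(Q)$. The products $|c_j|_{N+1}\sup_\Gamma|\partial_np_j|$ are also bounded, and the two bounds together give $u^n\in C^{N+1,\alpha}([0,T]\times\Gamma)$. For small $\varepsilon>0$, the outer sphere is an inflow boundary and the inner sphere an outflow boundary.

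Take $Y_0=H=f=0$. Then $Y=0$, and $v=u$ because $\Omega$ is simply connected. The second component of $v(t,e_1)$ is periodic in $t$, with period less than $T$. Its cosine coefficient at frequency $\lambda_j$ is at least $\varepsilon2^j\lambda_j^{-N-1-\alpha}$. A periodic $C^{N+1,\alpha}$ function has coefficients $O(\lambda^{-N-1-\alpha})$. Hence $v\notin C^{N+1,\alpha}(Q)$.
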